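\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fo}{\mathfrak{o}}
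\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GO}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{One-class genera of lattice chains and the mass formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Kirschmer--Nebe classification of fine lattice chains of class
number one from the mass formula, without an enumeration of one-class genera
of lattices.
\end{abstract}

\maketitle

\section{Introduction}

A list of discrete chamber transitive groups on Bruhat--Tits buildings of rank
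at least $2$ was announced by Kantor, Liebler and Tits \cite{KLT}. Kirschmer and
Nebe \cite{KN} construct such groups from fine lattice chains of class number one
in totally definite hermitian spaces, and they determine all these chains of
length at least $2$. Their proof starts from the computer enumeration of all
one-class genera of lattices in \cite{Kirschmer}, which has more than a thousand
entries for quaternary quadratic forms alone. Each entry is then tested by machine.

This paper proves the classification \cite[Propositions 5.1--5.4]{KN} without the
enumeration and without the tests. The statements are Propositions \ref{qf},
\ref{four}, \ref{hf} and \ref{qaf}. The chamber transitivity theorem
\cite[Theorem 4.4]{KN} is reproved as Theorem \ref{trans}. We do not repeat the
tables of stabilizers in \cite{KN} or the discussion of $\mathrm{G}_2$.

The point is that chains are easier to classify than lattices. The mass of a
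lattice is a product of $L$-values and local factors, among which much
cancellation is possible. The stabilizer of a chain at a prime $\fp$ of norm $q$
is essentially an Iwahori subgroup, and this multiplies each value
$\LL(1-d,\chi)$ by $1-\chi(\fp)q^d$. By the theorem of Deligne and Ribet the
denominators disappear. Since the mass of a one-class genus has numerator $1$,
\emph{every single factor} must be a unit outside $q(q^2-1)$ (Lemma \ref{key}).
Except in two small dimensions, a crude discriminant bound and the factor
$(q^4-1)\zeta_K(-3)$ now give $K=\Q$ and $q\le 3$, and two more factors bound the
dimension. The two exceptions, ternary hermitian and quaternary quadratic forms,
are treated separately.

Besides the standard theory of forms and quaternion orders we quote the mass
formula, the Deligne--Ribet theorem, classical facts on root lattices, and the
numerical data on number fields of small discriminant in Section \ref{data}.

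Bounding one-class genera by their mass is an old method, on which
\cite{Kirschmer} also rests. The sequence ``bound the discriminant, then inspect
numerators'' is that of Prasad and Yeung \cite{PY1,PY2}. Modified $L$-values
attached to Iwahori subgroups, and their integrality, appear in Gross
\cite{Gross}. In four variables we use the classical relation between lattices
and quaternion ideals (see \cite{KN2}). It leads to the cancellation property
studied in \cite{Vig,SV}, and our discriminant bound there is of the kind used in
\cite{Vig,KV}. None of the classifications in these papers is used.

\section{Lattice chains in hermitian spaces}

Throughout, $K$ is a totally real field of degree $k$ and discriminant $D_K$. The
algebra $E$ is $K$, a totally complex quadratic extension of $K$, or a totally
definite quaternion algebra over $K$, and $\cM$ is a maximal order of $E$. Let
$(V,\Phi)$ be a totally positive definite hermitian space of dimension $n$ over
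$E$. In the three cases $\G$ denotes $\SO(V)$, $\SU(V)$ and $\U(V)$ respectively.
A hat indicates finite adeles.

\subsection{Fine chains}

An $\cM$-lattice $L$ is \emph{square-free} if each completion $L_\fq$ is the
orthogonal sum of a unimodular and a $\fQ$-modular lattice, where $\fQ$ is the
maximal two sided ideal over $\fq$. If $E_\fq\cong K_\fq\oplus K_\fq$, then $L_\fq$
is required to be unimodular. The pair $(a,b)$ of the two ranks is the \emph{type}
of $L$ at $\fq$. We work with the normal form of a fine admissible chain from
\cite[Section 4.2]{KN}.

\begin{definition}
Let $\fP$ be a maximal two sided ideal of $\cM$ over $\fp$, with local generator
$\pi$. A \emph{fine chain} $\cL=\cL(L,\fp)=(L_0,\dots,L_r)$ consists of a
square-free lattice $L=L_0$ and sublattices which agree with $L$ outside $\fp$,
such that
\[
(L_j)_\fp=\langle \pi e_1,f_1\rangle\perp\dots\perp\langle \pi e_j,f_j\rangle
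\perp\langle e_{j+1},f_{j+1}\rangle\perp\dots\perp\langle e_r,f_r\rangle\perp M_0 .
\]
Here the $(e_i,f_i)$ are hyperbolic pairs and $M_0$ is the normalized lattice on
the anisotropic kernel, as in \cite[Section 2.3]{KN}. If
$E_\fp\cong K_\fp^{2\times2}$, the formula is read in the associated symplectic
space. If $E_\fp\cong K_\fp\oplus K_\fp$, one asks instead that the $L_j/\fP L$
form a complete flag in $L/\fP L$.
\end{definition}

The length $r$ is the rank of $\G$ over $K_\fp$. \emph{We always assume $r\ge2$}
and put $q=\Nr(\fp)$.

Let $\cU=\prod\cU_\fq\le\U(\hat V)$ be the stabilizer of $\cL$. By the lattice
model of the building \cite{BT,AN}, the group $\cU_\fp$ is generated by an Iwahori
subgroup $\cI$ of $\G(K_\fp)$ and the maximal compact subgroup of the centralizer
of a maximal split torus. So up to conjugacy it depends only on the group
$\U(V_\fp)$. The index of $\cI$ in $\cU_\fp\cap\G(K_\fp)$ is $1$ if $E\ne K$ and at
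most $2$ if $E=K$.

If $E=K$, reduce $\frac12\Phi(x,x)$ modulo $\fp$ on the even sublattice of $L_\fp$
and let $\overline L$ be the quotient by the singular radical. The chains in
$\U(\hat V)\cL$ that begin with $L$ correspond to the maximal flags of totally
singular subspaces of $\overline L$. We call these the \emph{flags} of $\overline L$.

\subsection{Class number one}

The chain $\cL$ has \emph{class number one} if $\U(\hat V)=\U(V)\,\cU$. Two chains
are \emph{equivalent} if a similarity of the spaces carries the group $\cU$ of one
to a conjugate of the group of the other. Equivalence preserves class number one.
In particular we may rescale $\Phi$, and at primes other than $\fp$ we may replace
$L$ by its dual. Put $S=\{\fp\}$ and let $L_S$ be the span of $L$ over the
$S$-integers.

\begin{theorem}\label{trans}
Let $\cU\le H\le\U(\hat V)$. Then $\cL$ has class number one if and only if
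$\U(\hat V)=\U(V)H$ and $\U(V)\cap H$ is transitive on $H/\cU$. In this case
$\Aut(L_S)$ is transitive on the set $\U(V_\fp)/\cU_\fp$ of chambers of the weak
building.
\end{theorem}

\begin{proof}
The first claim follows from $H\cap\U(V)\cU=(H\cap\U(V))\,\cU$. For the second take
$H=\U(V_\fp)\,\cU$.
\end{proof}

In particular $\cL$ has class number one if and only if $L$ has, and $\Aut(L)$ is
transitive on the chains in the genus of $\cL$ that begin with $L$.

\section{The mass of a lattice chain}

\subsection{The mass formula}

Let $\chi$ be the character of $E/K$ if $[E:K]=2$, the character of
$K(\sqrt{(-1)^{n/2}\det V})/K$ if $E=K$ and $n$ is even, and trivial otherwise.
Let $\ff=\ff_\chi$ be its conductor. To $\G$ belong the following pairs
$(d_i,\chi_i)$:
\[
\begin{array}{ll}
E=K,\ n\text{ odd}: & (2,1),(4,1),\dots,(n-1,1),\\
E=K,\ n\text{ even}: & (2,1),(4,1),\dots,(n-2,1),\ (n/2,\chi),\\
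{[E:K]}=2: & (2,1),(3,\chi),\dots,(n,\chi^n),\\
{[E:K]}=4: & (2,1),(4,1),\dots,(2n,1).
\end{array}
\]
With $c_d=(d-1)!/(2\pi)^d$, the functional equation for such a pair reads
\begin{equation}\label{fe}
a(d,\psi):=2^{-k}|\LL(1-d,\psi)|=c_d^k\,(D_K\Nr\ff_\psi)^{d-1/2}\,\LL(d,\psi).
\end{equation}

For a parahoric subgroup $P$ of $\G(K_\fq)$ put
$\lambda(P)=|\overline G|'/|\overline P|'$. Here $\overline P$ is the finite
reductive quotient of $P$, and $\overline G$ is that of a special (if possible
hyperspecial) parahoric subgroup of the quasi-split inner form. The dash denotes
the part prime to $\Nr\fq$. Put
\[
\lambda_\fq=\lambda(P)\,\frac{\vol(P)}{\vol(\cU_\fq\cap\G(K_\fq))},
\qquad \Lambda=\prod_{\fq\ne\fp}\lambda_\fq ,
\]
where the choice of $P$ does not matter. The \emph{mass} of $\cL$ is the sum of
$|\Aut(\cL')\cap\G(K)|^{-1}$ over the $\G(K)$-orbits $\cL'$ in $\G(\hat K)\cL$. By
\cite{Prasad}, \cite{Gross} and \cite[Proposition 2.13]{GHY} it equals $2m$ if
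$E=K$ and $m$ otherwise, where
\begin{equation}\label{mass}
m=\lambda_\fp\,\Lambda\,\prod_i a(d_i,\chi_i).
\end{equation}

We call $V$ \emph{large} if the pair $(4,1)$ occurs. As $r\ge2$, this excludes only
quaternary quadratic spaces and ternary spaces with $[E:K]=2$.

\begin{remark}\label{local}
(a) The order formulas of the finite classical groups show that $\lambda(P)$ is an
integer. A compact subgroup of $\G(K_\fq)$ fixes a point of the building. If
$E\neq K$, point stabilizers are parahoric, so $\lambda_\fq\in\Z$. If $E=K$, they
contain a parahoric subgroup with index at most $2$, so $2\lambda_\fq\in\Z$. If
moreover $n\ge5$ and $\fq\nmid\ff$, then $\lambda(P)=1$ only for hyperspecial $P$.
These are maximal compact, so $\lambda_\fq\ge1$.

(b) The group $\overline{\cI}$ is a torus that splits over $\F_{q^2}$. Its order $t$
divides a power of $q^2-1$, and
\[
\lambda(\cI)=t^{-1}\prod_i|1-\chi_i(\fp)q^{d_i}| ,
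\]
with $\chi(\fp)=0$ if $\fp\mid\ff$. This is a multiple of the number of chambers at
a special vertex. For large $V$ the link of that vertex has a residue of type $B_2$
or $A_3$. Hence $\lambda(\cI)\ge(q+1)^2(q^2+1)\ge45$.
\end{remark}

\subsection{Integrality}

\begin{lemma}\label{unit}
If $\cL$ has class number one, then $1/m$ is an integer. If $E=K$, it is a multiple
of the even number $|\Aut(\cL)|$.
\end{lemma}

\begin{proof}
This is clear for $[E:K]=4$. Otherwise $\G(\hat K)\cL$ is one orbit of
$A=\{g\in\U(V)\mid\det g\in\det\cU\}$, so the mass is $|\det A|/|\Aut(\cL)|$. The
elements of $\det A$ are units all of whose conjugates have absolute value $1$.
Hence $\det A$ lies in the group of roots of unity of $E$. That group is a subgroup
of $\Aut(\cL)$, and it has order $2$ if $E=K$.
\end{proof}

Let $(d,\psi)$ be one of our pairs and $\ell$ an odd prime. The theorem of Deligne
and Ribet \cite{DR} says that
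\[
(1-\psi(\fc)\Nr\fc^{\,d})\,\LL(1-d,\psi)
\]
is $\ell$-integral for each prime ideal $\fc\nmid\ell\ff_\psi$. So $\LL(1-d,\psi)$ is
itself $\ell$-integral unless $\psi(\fc)\Nr\fc^{\,d}\equiv1 \pmod\ell$ for all these
$\fc$. That congruence is impossible if $\psi$ ramifies at a prime not dividing
$\ell$. For $K=\Q$ and $\psi\ne1$ it means
\begin{equation}\label{den}
\psi\text{ has conductor }\ell\quad\text{and}\quad d\equiv\tfrac{\ell-1}2\pmod{\ell-1}.
\end{equation}

\begin{lemma}\label{key}
Let $\cL$ have class number one and let $\ell$ be a prime not dividing $q(q^2-1)$.
Then each of the numbers
\[
b_i=(1-\chi_i(\fp)q^{d_i})\,\LL(1-d_i,\chi_i)\qquad\text{and}\qquad
\lambda_\fq\quad(\fq\ne\fp)
\]
is an $\ell$-adic unit.
\end{lemma}

\begin{proof}
Note that $\ell\ge5$. All these numbers are $\ell$-integral. By \eqref{mass} and
Remark \ref{local} their product is $m$ times an $\ell$-adic unit, and $1/m\in\Z$.
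\end{proof}

\section{The base field and the prime}

\subsection{Numerical data}\label{data}

By the tables of totally real fields \cite{Voight}, exactly $47$ fields satisfy
\begin{equation}\label{fields}
D_K\le\tfrac14(2\pi)^{4k/3},
\end{equation}
and each is determined by its discriminant. Put $z_K=2^{k-1}/|\zeta_K(-1)|$. For
$D_K=33$ one has $z_K=2$. For $D_K=1600$, $2048$, $2525$, $4225$, $4400$, $14641$,
$300125$, $371293$, $434581$, $485125$ the number $z_K$ is not an integer. The other
fields follow, with the norms less than $z_K$ of their prime ideals. Norms up to $5$
are given with multiplicity. Only Section \ref{secfour} needs $z_K$ and these norms.

{\footnotesize
\[
\begin{array}{rrl|rrl}
D_K&z_K&\text{norms}&D_K&z_K&\text{norms}\\\hline
1&12&2,3,5,7,11&361&4&\\
5&60&4,5,9,11,19,29,31,41,49,59&725&60&11,16,19,25,29,31,41,49\\
8&24&2,7,9,17,23&1125&30&5,9,16,29\\
12&12&2,3,11&1957&12&3,7\\
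13&12&3,3,4&2000&12&4,5\\
17&6&2,2&2225&10&4,4\\
21&6&3,4,5,5&2304&8&2\\
24&4&2,3&2624&8&4,7\\
28&3&2&2777&6&2\\
29&4&&3600&5&4\\
49&84&7,8,13,27,29,41,43,71,83&3981&4&3\\
81&36&3,8,17,19&4205&4&\\
148&12&2,5&4352&3&2\\
169&12&5,5,5,8&24217&12&5\\
229&6&2,4&36497&6&3\\
257&6&3,5&38569&6&\\
316&3&2,2&453789&6&\\
321&4&3,3&592661&4&
\end{array}
\]}%
The degrees $2,3,4,5,6$ begin at $D_K=5,49,725,14641,300125$. We also need
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccccccc}
D_K&1&5&8&12&13&17&21&24&49&81&148&725\\\hline
\zeta_K(-3)&\frac1{120}&\frac1{60}&\frac{11}{120}&\frac{23}{60}&\frac{29}{60}&
\frac{41}{30}&\frac{77}{30}&\frac{87}{20}&\frac{79}{210}&\frac{199}{90}&
\frac{577}{30}&\frac{541}{15}
\end{array}
\]

Over $\Q$ one has $a(d,1)=\frac1{24},\frac1{240},\frac1{504},\frac1{480}$ for
$d=2,4,6,8$. There we write $f$ for the conductor of $\chi$ and $\omega$ for its
number of prime divisors. For odd $\chi$ we use the values
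\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccc}
f&3&4&7&8&11&15&20&24&40\\\hline
|\LL(-2,\chi)|&\frac29&\frac12&\frac{16}7&3&6&16&30&46&158\\
|\LL(-4,\chi)|&\frac23&\frac52&32&57&\frac{2550}{11}&992
\end{array}
\]
From \eqref{fe}, $\LL(d,\chi)\ge\zeta(2d)/\zeta(d)$ and $2^\omega\le\sqrt{4f/3}$ we
get, for $\chi$ of the appropriate parity,
\begin{equation}\label{est}
|\LL(-2,\chi)|>\frac{f^{5/2}}{74},\qquad
\frac{|\LL(-2,\chi)|}{2^{\omega}}>\frac{f^2}{85},\qquad
\frac{|\LL(-3,\chi)|}{2^{\omega}}>\frac{f^3}{162}.
\end{equation}

\subsection{Reduction to the rational numbers}

\begin{theorem}\label{Q}
Let $V$ be large and let $\cL$ have class number one. Then $K=\Q$ and $\fp=p\Z$,
where either $p=2$ and all $d_i\le7$, or $p=3$ and all $d_i\le5$. No prime $\ge5$
occurs in any $b_i$ or in any $\lambda_\ell$ with $\ell\neq p$.
\end{theorem}

\begin{proof}
Put $\delta=D_K^{1/k}$. Pairing each nontrivial $\chi_i$ with a zeta factor of
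smaller degree shows $\prod\LL(d_i,\chi_i)\ge1$. So Lemma \ref{unit} and Remark
\ref{local} give
\[
1\ge45\,\Big(\prod_i c_{d_i}\delta^{d_i-1/2}\Big)^k .
\]
For $E=K$ we used here that $m\le\frac12$, that $\lambda_\fp\ge\frac{45}2$, and that
the power of $\Nr\ff$ in \eqref{fe} absorbs all factors $\lambda_\fq=\frac12$.

If $\delta\ge4.9$, then $c_d\delta^{d-1/2}>1$ for all $d\ge4$. We keep only the
degrees $2$, $4$ and, if it occurs, $3$. Then $45(\delta/6.35)^{5k}\le1$ or
$45(\delta/6.52)^{15k/2}\le1$. Both imply $D_K\le6.52^k/1.66$, and so does
$\delta<4.9$. Hence $K$ is one of the twelve fields for which $\zeta_K(-3)$ is
listed above.

Apply Lemma \ref{key} to $(q^4-1)\zeta_K(-3)$. The odd part of $q^2+1$ must divide
the denominator of $\zeta_K(-3)$. Its prime factors are $\equiv1\pmod4$, so it
equals $5$ and $q\le3$. Now the lemma holds for all $\ell\ge5$. The numerators leave
only $\Q$ and $\Q(\sqrt5)$, and the latter has no prime of norm at most $3$. Finally
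$(2^8-1)\zeta(-7)=\frac{17}{16}$ and $(3^6-1)\zeta(-5)=-\frac{26}{9}$, which bounds
the degrees.
\end{proof}

\section{The fine chains of class number one}

We write $\A_n,\D_n,\E_n$ for the root lattices, $\B_n$ for the lattice with an
orthonormal basis, and ${}^{(c)}L$ for $L$ with the form $c\Phi$.

\subsection{Quadratic forms}

\subsubsection{At least five variables}

\begin{prop}\label{qf}
Let $E=K$ and $n\ge5$. A fine chain has class number one if and only if $K=\Q$ and
it is equivalent to $\cL(L,p)$ with
\begin{enumerate}
\item $p=2$ and $L=\E_8,\ \E_7,\ \A_6,\ \E_6,\ \D_6$ or $\A_5$, or
\item $p=3$ and $L=\E_6,\ \B_5\perp{}^{(3)}\B_1$ or $\B_5$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cL$ have class number one. By Theorem \ref{Q}, $K=\Q$ and either $p=2$,
$n\le8$, or $p=3$, $n\le6$. Using rescaled partial duals, we arrange that the type
$(a,b)$ of $L$ satisfies $a\ge b$ at every prime $\ell\ne p$.

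\smallskip
\emph{The case $p=2$.} If $b>0$ at $\ell$, then
$2\lambda_\ell=|\overline G|'/|\SO_a\times\SO_b|'$. This is $1$ if $b=1$ and $n$ is
even, and it is $\ell^2\pm1$ for the type $(4,1)$. In all other cases it is a
multiple of one of $\ell^2+1$, $\ell^2+\ell+1$, $\ell^2-\ell+1$. Each of these three
numbers has a prime factor $\ge5$. So $b\le1$ always, and $b=0$ if $n=7$. For $n=5$,
the number $m$ is $\prod_{b=1}(\ell^2-1)$ times a power of $2$. By Lemma \ref{unit},
$b=1$ is then possible only at $\ell=3$.

For even $n$ we have $b=1$ exactly at the odd primes dividing $f$, and we determine
$f$. Let first $f$ be odd. For $n=8$ the factor $|1-16\chi(2)|\in\{15,17\}$ contains
a prime $\ge5$, which must divide the denominator of $\LL(-3,\chi)$. By \eqref{den},
$f=1$. For $n=6$ and $\chi(2)=1$, the factor $7$ likewise gives $f=7$. For $n=6$ and
$\chi(2)=-1$, the number $m$ is $3|\LL(-2,\chi)|$ times a power of $2$, so $f=3$.

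Let $f$ be even. Then $\dim\overline L=n-1$. The group $\Aut(L)$ if $n=6$, or
$\Aut(L_0,L_1)$ if $n=8$, induces a subgroup of $\GO_5(2)\cong S_6$ that is
transitive on $45$ flags. This subgroup contains $\Alt_6$, and $-1$ acts trivially.
So $|\Aut(\cL)|\ge16$ and $m\le\frac1{16}$.
\begin{itemize}
\item For $n=8$ we have $m\ge2^{-\omega}|\LL(-3,\chi)|/2048$, so $f\in\{8,12,24\}$ by
\eqref{est}. The values $\LL(-3,\chi)=120\,\zeta_{\Q(\sqrt f)}(-3)$ are $11,46,522$,
contrary to Theorem \ref{Q}.
\item For $n=6$ we have $m\ge2^{-\omega}|\LL(-2,\chi)|/256$, so
$f\in\{4,8,20,24\}$. As $m/|\LL(-2,\chi)|$ is a power of $2$, Lemma \ref{unit} gives
$f=4$.
\end{itemize}

After rescaling by $2$ if necessary, $V$ now has the dimension and determinant of
$\Q R$, where $R$ is ${}^{(2)}\B_5$ or a lattice in (1). If $\det R$ is a power of
$2$, the two spaces agree at all places except possibly $2$. Otherwise $\det R$ has
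one odd prime factor $\ell$. Then $r\ge2$ makes them agree at $2$ (for $\E_6$ after
a possible rescaling by $2$), hence at all places except possibly $\ell$. Hilbert
reciprocity and the Hasse principle give $V\cong\Q R$. This excludes ${}^{(2)}\B_5$,
for which $r=1$. Both $L$ and $R$ are maximal at all odd primes, so their chains are
equivalent.

\smallskip
\emph{The case $p=3$.} Rescaling by $3$ if necessary, we assume
$\dim\overline L\ge5$. The number of flags is $160$ if $\dim\overline L=5$, and
$7\cdot160$ or $26\cdot160$ if $\dim\overline L=6$. The flag transitive group
$G=\Aut(L)$ is irreducible on $\overline L$, since any subspace or its orthogonal
space contains a singular point.

At every prime $L$ has a unimodular component of rank at least $3$, and this
represents $2$. Having class number one, $L$ contains a root. Let $R$ be a $G$-orbit
of irreducible components of the root system of $L$. Then $R$ spans $\overline L$,
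so the number of flags divides $|\Aut(R)|$. Among the root systems of rank $5$ or $6$
with isomorphic components, only $\E_6$, $\D_5$, $5\A_1$, $\D_6$ and $6\A_1$ have
$160\mid|\Aut(R)|$. The last two would give $\dim\overline L=6$, and they lack the
factor $7$ or $13$. If $R=\E_6$, then $L=\E_6$.

In the two remaining cases $W=\Q R$ has an orthogonal basis $e_1,\dots,e_5$ of
vectors of equal norm $\nu$, such that $G$ contains the even sign changes (which lie
in the Weyl group) and a cyclic shift. These generate a group $H$ that fixes
$W^\perp$. An $H$-stable lattice in $W$ contains $2x_ie_i$ whenever it contains
$\sum x_ie_i$. So up to a scalar it is the preimage of one of the three nonzero
binary cyclic codes of length $5$. Scale the $e_i$ so that the projection of $L$ to
$W$ has the coordinates of $\D_5$, $\B_5$ or $\D_5^\#$. The vectors $hx-x\in L$
with $h\in H$, $x\in L$ then generate $\langle e_i\pm e_j\rangle$, so $\nu\in\Z$. A
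prime $\ell\mid\nu$ would give $L/\ell L$ a radical of dimension at least $4$. Hence
$\nu=1$ and $L\supseteq\D_5$. If $n=5$, the square-free lattice $L$ must be $\B_5$.

Let $n=6$. Then $3\mid f$ and $G\supseteq\pm W(\D_5)$, so
\[
2^{-\omega}|\LL(-2,\chi)|/72\le m\le160/3840 .
\]
By \eqref{est} and the table, $f=3$. Since $b\le1$ at odd primes and $b\le3$ at $2$,
we get $\det L\in\{3,12\}$. The square-free lattices with these determinants glued
from $\B_5$ or $\D_5$ and a line are $\B_5\perp{}^{(3)}\B_1$, its even sublattice
$Y$, and $\E_6$. The first is the only odd integral overlattice of $Y$, so these two
give equivalent chains.

\smallskip
\emph{The converse.} The listed lattices are classically known to have class number
one (see \cite{CS,SPLAG}). Except for $\A_6$ and the last two lattices, $\Aut(L)$
induces the full orthogonal group of $\overline L$. For $\A_6$ there are two
families of $315$ flags, which a reflection exchanges. Flag stabilizers are
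$2$-groups, so $\Alt_7$ is transitive on each family. For the last two lattices the
singular vectors of $\overline L=\F_3^5$ are those of weight $3$. The group
$C_2\wr S_5$ is transitive on them, and the stabilizer of $(1,1,1,0,0)$ is
transitive on the four singular planes containing it.
\end{proof}

\subsubsection{Four variables}\label{secfour}

An order in a totally definite quaternion algebra $\cQ$ over $K$ is a lattice for
the norm form. We write $\fD$ for the product of the primes ramified in $\cQ$, and a
superscript $1$ for elements of reduced norm one.

\begin{prop}\label{four}
Let $E=K$ and $n=4$. A fine chain has class number one if and only if it is
equivalent to $\cL(\B_4,3)$ over $\Q$, or to $\cL(\cR,\fp)$, where $\cR$ is an
Eichler order of level $\fa$ in $\cQ$ and $(D_K;\fD;\fN)$ with $\fN=\fa\fp$ appears
in the following table.
{\small
\[
\begin{array}{rcll|rcll}
D_K&\fD&\fN&W&D_K&\fD&\fN&W\\\hline
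1&2&3,\,5,\,11&\Alt_4&17&1&2&S_3\\
1&3&2&S_3&81&3&8&D_{18}\\
1&5&2&C_3&148&2&5&\Alt_4\\
5&1&4,\,5,\,9,\,11,\,19,\,29,\,59&\Alt_5&148&5&2&C_3\\
5&1&4\cdot5,\ 4\cdot11&\Alt_5&316&2&2&C_3\\
8&1&2,\,7,\,23,\ 2\cdot7&S_4&725&1&11,\,19,\,29&\Alt_5\\
12&1&2\cdot3&\Alt_4&1957&1&3&\Alt_4\\
13&1&3&\Alt_4&2777&1&2&S_3
\end{array}
\]}%
Prime ideals are given by their norms. For $D_K=316$, $\fD$ is the prime whose
square divides $2$ and $\fN$ is the other dyadic prime. The column $W$ is used in
the proof.
\end{prop}

\begin{proof}
Until Step 5 we assume that $\cL$ has class number one.

\smallskip
\emph{Step 1: $\det V$ is a square.} Otherwise the even Clifford algebra is a totally
definite quaternion algebra over a quadratic extension in which $\fp$ splits. Then
$(\Aut(L)\cap\SO(V))/\pm1$ embeds both into $\SO_3(\mathbb R)$ and into
$\PGL_2(\Z_{K_\fp})$. It is transitive on $(q+1)^2$ flags, so its order is not $12$,
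$24$ or $60$, and it is cyclic or dihedral. Thus it has an element whose order is
prime to $q$ and at least $(q+1)^2/2>q+1$. There is no such element in
$\PGL_2(\F_q)$. So we may take $V=\cQ$. The maps $v\mapsto ubvb^{-1}$ identify
$\SO(V)$ with $\cQ^1\rtimes(\cQ^*/K^*)$.

\smallskip
\emph{Step 2: passage to an order.} Call a lattice \emph{normal} if it is a locally
principal ideal of a hereditary order. At odd primes $L_\fq$ is modular or of type
$(2,2)$, hence normal. At any prime $\GO(L_\fq)$ stabilizes a normal lattice. For
$\fq\mid\fD$ take the maximal order. For $\fq\nmid\fD$ the building is a product of
two trees. The rotations of $L_\fq$ fix a vertex or edge $x$ of the first tree, and
the improper isometries send $x$ to one vertex or edge $x'$ of the second. The
normal lattices with left and right orders given by $x$ and $x'$ have distinct
volumes, so each is stable.

Choose in this way a normal lattice $M$, with $M_\fq=L_\fq$ wherever $L_\fq$ is
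normal. By Theorem \ref{trans} its chain has class number one. Let $\cR$ be its right
order, of level $\fa$, and let $\cO\subset\cR$ be an Eichler order of level
$\fN=\fa\fp$. Put $N=\prod N_\fq$, where $N_\fp=K_\fp^*\cO_\fp^*$ and $N_\fq$ is the
normalizer of $\cO_\fq$ otherwise. Every local lattice has a reflection, so class
number one can be tested in $\SO(V)$. Projection to $\cQ^*/K^*$ gives
$\hat\cQ^*=\cQ^*N$. Thus $M$ is similar to a two sided ideal of $\cR$, which has the
same stabilizer as $\cR$. So we assume $M=\cR$. Then $L$ is still square-free up to
scaling.

The stabilizer of $\cL(\cR,\fp)$ in $\SO(\hat V)$ is $\hat\cO^1\rtimes(N/\hat K^*)$.
Hence this chain has class number one if and only if
\begin{equation}\label{crit}
\hat\cQ^*=\cQ^*N\qquad\text{and}\qquad\hat\cQ^1=\cQ^1\hat\cO^1 .
\end{equation}
Put $w=|\cO^1/\pm1|$. By Eichler's mass formula the second condition says
\begin{equation}\label{eich}
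z_K=w\prod_{\fq\mid\fD}(\Nr\fq-1)\prod_{\fq\mid\fN}(\Nr\fq+1).
\end{equation}
Given this, the norm theorem turns the first condition into
\begin{itemize}
\item[$(*)$] the primes dividing $\fD\fa$ generate the narrow class group modulo
squares.
\end{itemize}

\smallskip
\emph{Step 3: the table.} We have $z_K\ge q+1$ and
$(q+1)\zeta_K(2)\ge q^2/(q-1)\ge4$. With \eqref{fe} this gives \eqref{fields}. So $K$
is in the first table of Section \ref{data}. The number of primes dividing $\fD$ is
congruent to $k$ modulo $2$.

Let $\xi$ be a root of unity of order $4$ or $3$. Suppose that no prime dividing
$\fD$ splits in $K(\xi)$, and that the minimal polynomial of $\xi$ has a root modulo
$\fN$. Then $\xi$ lies in an Eichler order of level $\fN$. These orders are all
conjugate by \eqref{crit}, so $2\mid w$ or $3\mid w$ respectively. The same argument
for maximal orders shows that $\fD=1$ forces $6\mid z_K$.

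Now read off the solutions of \eqref{eich} with $w\in\Z$, $\fN\ne1$ and these
restrictions. Those not listed in the proposition are of two kinds.
\begin{itemize}
\item $D_K\in\{12,21,1125,2000\}$, $\fD=1$ and $\fN$ is prime. The narrow class number
is even, so $(*)$ fails.
\item $(1;3;5)$, $(5;1;5\cdot9)$, $(49;7;13)$, $(81;3;17)$, and $(316;2;2)$ with the two
primes exchanged. Here $w=1$, but $\xi=\sqrt{-1}$ gives $2\mid w$.
\end{itemize}
For the last entry note that $K\otimes\Q_2=\Q_2\oplus\Q_2(\sqrt{-1})$.

\smallskip
\emph{Step 4: from $\cR$ back to $L$.} Suppose that $L_\fq$ is not normal. Then $\fq$
is dyadic. Put $Q=\Nr\fq$, $P=\GO(\cR_\fq)$ and $j=[P:\GO(L_\fq)]$. We show that $j=1$
unless $\cL$ is equivalent to $\cL(\B_4,3)$.

Let $s$ be the number of primes dividing $\fD\fa$. By \eqref{mass} and \eqref{eich},
$\Gamma=\Aut(\cL(\cR,\fp))$ has order $2^{s+1}w^2$. It is transitive on
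$P/\GO(L_\fq)$ by Theorem \ref{trans}, so $j\mid2^sw^2$.

If $\cR_\fq^1$ has an element $\xi$ of odd prime order $\ell$, then $\ell\mid j$.
Otherwise, by Sylow's theorem, we may assume that $L_\fq$ is stable under left and
right multiplication by $\xi$. It then splits along $K_\fq[\xi]$ into two rescaled
even unimodular planes, both isotropic or both anisotropic. Their scales differ by at
most $\fq$, so $L_\fq$ would be normal.

Thus $w$ is divisible by all primes dividing $Q+1$ if $\fq\mid\fD$, dividing $Q-1$ if
$\fq\mid\fa$, and dividing $Q^2-1$ otherwise. In the table $w\le12$, and $w\le2$ if
$\fa\ne1$. This leaves only $Q=2$ and three cases.

(i) $(1;2;3)$. Up to a partial dual and scaling, $L$ is square-free of determinant $1$
or $4$. So it is $\B_4$, $\D_4$ or $\B_2\perp{}^{(2)}\B_2$. The second is normal. The
third has singular vectors of weights $2$ and $4$ modulo $3$, so it is not flag
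transitive.

(ii) $(8;1;7)$. Here $3\mid j\mid9$. The group $P$ is an extension of $S_3\wr C_2$ by
a pro-$2$ group, so its Sylow $2$-subgroups are maximal and $\GO(L_\fq)$ is one of
them. It stabilizes a normal lattice of level $\fq$. Choosing that lattice as $M_\fq$
puts us in case (iii).

(iii) $\fq\mid\fa$. Here $w=s=1$, so $j\le2$ and $\Gamma$ consists of conjugations up
to sign. Let $\fo=\Z_{K_\fq}$ have prime element $\pi$, and write
\[
F_0=\cR_\fq=\begin{pmatrix}\fo&\fo\\ \pi\fo&\fo\end{pmatrix},\qquad
y=\begin{pmatrix}0&1\\ \pi&0\end{pmatrix},\qquad J=F_0y .
\]
Put $F_1=\fo+J$ and $F_{i+2}=F_iy$ for $i\in\Z$. The pro-$2$ group $P$ stabilizes each
$F_i$ and acts on $F_i/F_{i+2}\cong\F_2^2$ through a character $\varepsilon_i$. These
characters are nontrivial: use conjugation by $y$ and multiplication by $1+E_{12}$.
Hence the $F_i$ are the only $P$-stable lattices. Conjugations fix $1$, so
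$\varepsilon_1$ is trivial on $\Gamma$. The same holds for all odd $i$, because
$F_i^\#=F_{-2-i}$.

Suppose $j=2$ and take $c\in\Gamma$ with $cL_\fq\ne L_\fq$. Then
$L_\fq+cL_\fq=F_i$ for some $i$. The module $F_i/(L_\fq\cap cL_\fq)$ is induced from
$\GO(L_\fq)$, so it maps onto the permutation module $\F_2[P/\GO(L_\fq)]$. This quotient
must be $F_i/F_{i+2}$. Therefore $\GO(L_\fq)=\ker\varepsilon_i$, and $i$ is even.
Multiplying by a power of $y$, we assume $i=0$. Then $L_\fq$ is stable under left and
right multiplication by $F_0^1$, hence by $J$. Its image in $F_0/J$ is spanned by
$E_{11}$ or by $E_{22}$. Nakayama's lemma gives $J\subset L_\fq$. So $L_\fq$ is
$J+\fo E_{11}$ or $J+\fo E_{22}$. Both are normal, a contradiction.

\smallskip
\emph{Step 5: the converse.} The lattice $\B_4$ is handled like $\B_5$. In the table
$(*)$ holds. Indeed the narrow class number is $1$, except for $\Q(\sqrt3)$, where
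either prime dividing $\fN$ generates the narrow class group.

Some maximal order of $\cQ$ has norm one group $2.W$. For $W=\Alt_4,S_4,\Alt_5$ the
algebra is $(-1,-1)_K$, and for dihedral $W$ it is $(-1,-3)_K$. For $W=C_3$ it
contains $K(\sqrt{-3})$ but not $K(\sqrt{-1})$. In each case the group cannot be
larger, since an element of order $e$ in $\cQ^1/\pm1$ requires $\cos(\pi/e)\in K$.
Note that $z_K=|W|\prod_{\fq\mid\fD}(\Nr\fq-1)$.

Choose $\cO$ inside this maximal order. Then $\cO^1/\pm1$ is the stabilizer in $W$ of
a point of $\prod_{\fq\mid\fN}\mathbb P^1(\Z_K/\fq)$. An element of order $2$, $3$ or
$5$ fixes a point of $\mathbb P^1(\F_Q)$ only if $Q\not\equiv3\pmod4$,
$Q\not\equiv2\pmod3$ or $Q\equiv0,1\pmod5$ respectively. For odd $Q$ a Klein four
group fixes none. In every entry this gives
$w\le|W|/\prod_{\fq\mid\fN}(\Nr\fq+1)$. So one class exhausts Eichler's mass, and
\eqref{eich} holds.
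\end{proof}

\subsection{Hermitian forms}

Let $[E:K]=2$. The lattice $\E_8$ has well known modular structures over the
integers of $\Q(\sqrt{-3})$, $\Q(\sqrt{-1})$ and $\Q(\sqrt{-7})$. Their automorphism
groups are $C_3\times\Sp_4(3)$, the reflection group of order $46080$, and $2.\Alt_7$
(see \cite{SPLAG,Gross90}). We scale them to be square-free. Mumford's lattice
\cite{Mu} is $\Z[\zeta_7]$ with the form $\mathrm{Tr}(x\bar y)$ over $\Q(\sqrt{-7})$.
Its group is $\pm C_7{:}C_3$.

\begin{prop}\label{hf}
A fine chain has class number one if and only if $K=\Q$, $E=\Q(\sqrt{-f})$, and it is
equivalent to one of the following chains $\cL(L,p)$.
\[
\begin{array}{cccc|ccc}
f&n&p&L&|\Aut(L)\cap\SU(V)|&t&1/m\\\hline
3&5&3&\B_5\otimes\cM&155520&4&972\\
7&4&2&\E_8&5040&1&16\\
3&4&2&\E_8&51840&3&384\\
4&4&2&\E_8&23040&1&512\\
3&4&3&\B_4\otimes\cM&5184&4&324\\
7&3&2&\Z[\zeta_7]&21&1&1
\end{array}
\]
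\end{prop}

\begin{proof}
Let $\cL$ have class number one.

\smallskip
\emph{The case $n\ge4$.} By Theorem \ref{Q}, $K=\Q$ and either $p=2$, $n\le7$, or
$p=3$, $n\le5$. For $n=4$ we have
\begin{equation}\label{m4}
m=\lambda(\cI)\,\Lambda\,|\LL(-2,\chi)|/11520 .
\end{equation}

Let $p\nmid f$. If $n\ge5$, the factor $|1-\chi(p)p^5|\in\{31,33,242,244\}$ and
\eqref{den} force $f=11$. Then $17$ divides $\LL(-4,\chi)$, which is not allowed. So
$n=4$, and $|1-\chi(p)p^3|\in\{7,9,26,28\}$. By \eqref{den} the value $26$ is
impossible, and $7$ and $28$ force $f=7$. The value $28$ then gives $m=2\Lambda/9$,
contrary to Lemma \ref{unit}. The value $9$ gives $m=3\Lambda|\LL(-2,\chi)|/256$, so
$f=3$.

Let $p\mid f$. If $f\ge20$, then $a(5,\chi)>504=1/a(6,1)$ and $a(7,\chi)>1$. So for
every $n$ the right side of \eqref{m4} is at most $1$. Hence $|\LL(-2,\chi)|$ is at
most $256$ for $p=2$ and at most $72$ for $p=3$. By \eqref{est}, $f\in\{20,24,40\}$,
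and then $\LL(-2,\chi)$ has a prime factor $\ge5$. Thus $f\in\{3,4,8,15\}$. For
$n\ge5$ the values $\LL(-4,\chi)$ leave only $f=3$, and so $n=5$. For $n=4$ the
conductors $8$ and $15$ are excluded by $m=3\Lambda/256$ and $m=2\Lambda/9$.

So $(f,n,p)$ is in the table, and it remains to find the genus. If $L$ were not
modular at an inert prime $\ell\ne p$, then $\lambda_\ell$ would be a multiple of
$\ell^2+1$ (for $n=4$) or of $(\ell^5+1)/(\ell+1)$ (for $n=5$). Both have a prime
factor $\ge5$. After rescaling, $L$ is therefore unimodular at all unramified primes.
Only one prime $\ell$ ramifies in $E$, so $\det V=1$ by reciprocity. This determines
the genus if $\ell=p$. If $\ell\ne p$, then $n=4$ and $V_\ell$ is hyperbolic. The
reductive quotient at $\ell$ is $\SO_a^+\times\Sp_b$, and $\ell^2+1$ divides
$\lambda_\ell$ unless $a=0$. So $L$ lies in the genus of $\E_8$.

\smallskip
\emph{The case $n=3$.} Here $\fp$ splits in $E$ and $\Aut(L)$ is flag transitive on
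$L/\fP L$. Since $\Aut(L)$ permutes the indecomposable summands of $L$, the lattice
$L$ is indecomposable.

We claim that some $L_\fq$ has no orthogonal basis. Otherwise the norms of local
orthogonal bases form finite ideles $a_1,a_2,a_3$ with
$\chi(a_1a_2a_3)=\chi(\det V)=1$. So $\chi(a_i)=1$ for some $i$. Up to an idele norm,
$a_i$ is then a totally positive element of $K$, hence of the form $\Phi(v,v)$. By
Witt's theorem some lattice in the genus of $L$ splits along $Ev$. This contradicts
class number one.

In particular $E/K$ ramifies at a finite prime, so $\Nr\ff\ge3$. Keep the Euler factor
of $\zeta_K(2)\LL(3,\chi)$ at $\fp$ and bound the others below by $1$. Then
\begin{equation}\label{m3}
1\ge m\ge\frac{q^5}{(q-1)^2}\cdot\frac{D_K^4\,\Nr\ff^{5/2}}{4897^k},
\qquad\text{where }\ \frac{q^5}{(q-1)^2}\ge32 .
\end{equation}
So $D_K\le8.37^k/4.72$, that is, $D_K\in\{1,5,8,12,13,49,81,725\}$.

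Take a prime $\ell\ne3$ dividing $q^2+q+1$. Then $\Aut(L)$ has an element of order
$\ell$, and $q$ has order $3$ modulo $\ell$. Hence $[E(\zeta_\ell):E]=3$, and $E$
contains the subfield of index $3$ in $\Q(\zeta_\ell)$. For our fields this leaves
$E=K(\sqrt{-7})$ or $\ell=D_K=\Nr\ff=13$. In the first case $\Nr\ff=7^k$, except that
$\Nr\ff=7$ and $q\ge7$ if $D_K=49$. All of these violate \eqref{m3} unless $K=\Q$.

So $f=7$ and $m=(q+1)(q^2+q+1)\Lambda/21$. This gives $q=2$ and $\Lambda=1$. After
rescaling, $L$ is unimodular outside $7$. By the claim it has type $(1,2)$ at $7$. This
is the genus of Mumford's lattice.

\smallskip
\emph{The converse.} Let $p^e$ be the order of a Sylow $p$-subgroup of
$\Aut(L)\cap\SU(V)$. As $\cI$ has a normal pro-$p$ subgroup of index $t$, we get
$|\Aut(\cL)\cap\SU(V)|\le tp^e$. In each row $\Lambda=1$, and \eqref{mass} gives the
listed value $1/m=tp^e$. So $\cL$ exhausts the mass, and $\G(\hat\Q)\cL=\G(\Q)\cL$.
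Finally $E$ has class number one, and $\det\cU$ contains $u/\bar u$ for all
$u\in\hat\cM^*$. By Hilbert's Theorem 90, $\U(\hat V)=\U(V)\G(\hat\Q)\,\cU$.
\end{proof}

\subsection{Quaternionic hermitian forms}

Let $\cQ_{\infty,\ell}$ be the rational quaternion algebra ramified at $\ell$ and
$\infty$. For $\ell=2$ and $\ell=3$ the lattice $\E_8$ has a $\fQ$-modular structure
over a maximal order, where $\fQ$ lies over $\ell$. The automorphism groups are
$2^{1+4}_-.\Alt_5$ and $\SL_2(9)$ (see \cite{Nebe}).

\begin{prop}\label{qaf}
Let $[E:K]=4$. A fine chain has class number one if and only if it is equivalent to
$\cL(\E_8,3)$ over $\cQ_{\infty,2}$ or to $\cL(\E_8,2)$ over $\cQ_{\infty,3}$.
\end{prop}

\begin{proof}
If the class number is one, Theorem \ref{Q} gives $K=\Q$ and either $p=2$, $n\le3$, or
$p=3$, $n=2$. As $r\ge2$, the algebra $E$ splits at $p$. So it ramifies at some
$\ell\ne p$, where the reductive quotient is $\U_a(\ell)\times\Sp_b(\ell^2)$. For $n=3$
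this makes $\lambda_\ell$ a multiple of $\ell^2+\ell+1$, which is not allowed. So $n=2$.

Now $\ell^2+1$ divides $\lambda_\ell$ unless $L$ is modular at a split prime $\ell$, or
$\fQ$-modular at a ramified one. In these cases $\lambda_\ell$ is $1$ and $\ell^2-1$
respectively. Hence $m$ is $\prod(\ell^2-1)/128$ for $p=2$ and $\prod(\ell^2-1)/36$ for
$p=3$, the product running over the ramified primes. By Lemma \ref{unit} the only
ramified prime is $3$ in the first case and $2$ in the second. This determines the
genus up to scaling. Conversely, $1/m$ is $16$ and $12$ respectively. Both values equal
$tp^e$, and we conclude as in Proposition \ref{hf}.
\end{proof}

\begin{remark}
The proofs also describe the lattices within each equivalence class. We passed from $L$
to the listed lattice by rescaling, partial duals, multiplication by ideals and
normalization at $\fp$, with three exceptions. These are the lattice $Y$ in the proof of
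Proposition \ref{qf} and the lattices with completion $F_1$ over $\Q(\sqrt2)$ and
$\Q(\sqrt3)$ in Step 4 (iii). They are the lattice $Y_0$ and the two additional
unimodular quaternary lattices of \cite{KN}.
\end{remark}

\end{document}
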